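# Morita duality for relative Drinfeld centers without finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laugwitz proved that the relative center $Z_{\mathcal B}(\mathcal C)$ of a finite augmented tensor category is Morita equivalent to $\mathcal C\boxtimes_{\mathcal B}\mathcal C^{\rm mop}$. We remove both finiteness and the augmentation, and determine exactly when $\mathcal C$ gives such a Morita equivalence. For the ordinary center, this happens if and only if there are enough projectives. We then prove that the duality holds for Grothendieck module categories with biexact action, for every augmented tensor category and for modules over every braided Hopf algebra with invertible antipode. This includes quantum groups at generic $q$.

## 1. Introduction

### Setting

A *tensor category* is a locally finite abelian rigid monoidal category with simple unit [EGNO]. It need not be finite or have projective objects. Tensor functors are exact and faithful. We write $\mathcal B_0,\mathcal C_0$ for tensor categories and $\mathcal B,\mathcal C$ for their ind-completions. In statements about tensor categories, the ground field $k$ is algebraically closed.

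Unless stated otherwise, all other categories are $k$-linear and locally presentable. Tensor products, actions and functors between them are $k$-linear and cocontinuous, except that right adjoints are not assumed cocontinuous.

Let $\mathcal B$ be braided. A monoidal category $\mathcal C$ is *$\mathcal B$-central* if it is equipped with a braided functor $G:\mathcal B\to Z(\mathcal C)$. We write $T:\mathcal B\to\mathcal C$ for the underlying functor and $\sigma:c\otimes Tb\to Tb\otimes c$ for the half-braiding. An *augmentation* is a monoidal functor $F:\mathcal C\to\mathcal B$ with $FT\cong\mathrm{id}$ monoidally, which carries $\sigma$ to the braiding.

Put
$$\mathcal D=\mathcal C\boxtimes_{\mathcal B}\mathcal C^{\rm mop},$$
where "mop" reverses the tensor product. The category $\mathcal D$ and the projection $\pi:\mathcal C\boxtimes\mathcal C^{\rm mop}\to\mathcal D$ are monoidal. Left $\mathcal D$-modules are the $\mathcal B$-balanced $\mathcal C$-bimodules [La, §§3.3–3.4], [BJS, §3]. One of them is $\mathcal C$, with $\pi(x\boxtimes y)\triangleright c=x\otimes c\otimes y$. Define
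$$Z_{\mathcal B}(\mathcal N)=\mathrm{Fun}_{\mathcal D}(\mathcal C,\mathcal N),\qquad \mathcal E=Z_{\mathcal B}(\mathcal C).$$
The *relative center* $\mathcal E$ has product $z\otimes z'=z'\circ z$. It is a full braided subcategory of $Z(\mathcal C)$, with forgetful functor $Uz=z(\mathbf 1)$ [La, §3.5]. It acts on $Z_{\mathcal B}(\mathcal N)$ by precomposition, which gives a 2-functor
$$Z_{\mathcal B}:\mathcal D\text{-Mod}\longrightarrow\mathcal E\text{-Mod}.$$
This is a biequivalence exactly when the $(\mathcal D,\mathcal E)$-bimodule $\mathcal C$ is invertible, that is, a Morita equivalence.

### Previous results

For finite $\mathcal C_0$ and $\mathcal B_0=\mathrm{vec}$, the Morita equivalence is due to Müger, Ostrik and Etingof–Ostrik; see [EGNO, §§7.12–7.13]. Laugwitz [La, §3.6] extended it to finite augmented categories. (His statement allows multitensor categories, but then needs an extra hypothesis, as $\mathrm{vec}\oplus\mathrm{vec}$ over $\mathrm{vec}$ shows.) For infinite categories, including generic quantum groups, he constructed the 2-functor $Z_{\mathcal B}$ but proved no equivalence.

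Décoppet and Stroiński [DS] have since characterized Morita equivalences between finite monoidal categories in which only the projective objects need have duals. This class contains $\mathcal D$ whenever $\mathcal B_0$ and $\mathcal C_0$ are finite, so we claim no novelty in the finite case.

Beyond the finite case, the closest results I know concern sheaves on stacks, notably representations of algebraic groups [Ga, BFN]. They do not treat general tensor categories or braided Hopf algebras.

### New results

Call an exact functor an *embedding* if it is fully faithful and its essential image is closed under subobjects. Let $A\in\mathcal D$ be the algebra defined by
$$\mathrm{Hom}_{\mathcal D}(d,A)=\mathrm{Hom}_{\mathcal C}(d\triangleright\mathbf 1,\mathbf 1).$$
An *integral* is a nonzero morphism $A\to\pi(x)$ with $x\in\mathcal C_0\boxtimes\mathcal C_0^{\rm mop}$.

**Theorem A.** *Let $\mathcal C_0$ be any tensor category, $\mathcal B_0$ any braided tensor category, and $G:\mathcal B_0\to Z(\mathcal C_0)$ a braided tensor functor.*

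1. *$Z_{\mathcal B}$ is a biequivalence if and only if $G$ is an embedding and an integral exists.*
2. *If $\mathcal C_0$ has enough projectives, then $Z_{\mathcal B}$ is a biequivalence if and only if $G$ is an embedding and $T:\mathcal B_0\to\mathcal C_0$ has a right adjoint $\mathcal C_0\to\mathcal B_0$.*
3. *If $\mathcal B_0=\mathrm{vec}$, then $Z_{\mathcal B}$ is a biequivalence if and only if $\mathcal C_0$ has enough projectives.*

The conditions in (2) hold whenever $T$ is an embedding: its right adjoint takes the largest subobject lying in $\mathcal B_0$. This includes all augmented categories (see §2). So Laugwitz's theorem holds with "finite" replaced by "has enough projectives".

By (3), that hypothesis cannot simply be dropped; $\mathrm{Rep}\,\mathbb G_a$ is a counterexample. The next theorem shows that the failure disappears on a natural class of module categories.

Call a module category *biexact* if it is a Grothendieck category and the action is exact in each variable. This is the exactness required of module categories over tensor categories in [EGNO, §7.3]. We allow all cocontinuous module functors between biexact modules.

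**Theorem B.** *Assume one of the following.*

* *(i) $\mathcal C_0$ is a $\mathcal B_0$-augmented tensor category.*
* *(ii) $\mathcal B$ is a braided Grothendieck category with biexact tensor product, $H$ is a Hopf algebra in $\mathcal B$ with invertible antipode, and $\mathcal C$ is the category of all $H$-modules in $\mathcal B$, augmented by the forgetful functor.*

*Then $Z_{\mathcal B}$ is a biequivalence from biexact $\mathcal D$-modules to biexact $\mathcal E$-modules. The modules $\mathcal D$ and $\mathcal C$ are biexact, so in particular*
$$\mathcal D^{\rm mop}\simeq\mathrm{Fun}_{\mathcal E}\big(Z_{\mathcal B}(\mathcal D),Z_{\mathcal B}(\mathcal D)\big).$$
*In case (i), every $\mathcal D$-module that is a Grothendieck category is biexact.*

In case (ii), $\mathcal D$ is the category of $H$-bimodules and $\mathcal E$ is the category of Yetter–Drinfeld modules [La, §§3.3, 3.5].

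For quantum groups, take $q$ generic and let $\mathcal B$ be the category of vector spaces graded by the root lattice, with braiding $q^{\lambda\cdot\mu}$. Take $H=U_q(\mathfrak n_-)$, whose antipode is invertible because it is connected graded. The description of $\mathcal E$ in [La, §4.3] then gives the following.

**Corollary C.** *Laugwitz's 2-functor is a biequivalence between biexact module categories over the category of $U_q(\mathfrak n_-)$-bimodules in $\mathcal B$ and biexact module categories over the category of $U_q(\mathfrak n_+)$-locally finite weight modules of $U_q(\mathfrak g)$.*

The proofs use several classical ideas: trace ideals from Morita theory, faithfully flat descent as in [Ga], and the relation between integrals and finite injective hulls for co-Frobenius Hopf algebras (see [ACE]).

## 2. Preliminaries

For an algebra $S$ in a monoidal category $\mathcal X$, we write ${}_S\mathcal X$, $\mathcal X_S$ and ${}_S\mathcal X_S$ for the categories of left modules, right modules and bimodules. Duals follow [EGNO], so evaluation is $u^*\otimes u\to\mathbf 1$. We use two standard facts and their mirror images.

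**(F1)** [Lu, §4.8.4]. For a left $\mathcal X$-module $\mathcal N$, there are natural equivalences
$${}_S\mathcal X\boxtimes_{\mathcal X}\mathcal N\simeq{}_S\mathcal N\simeq\mathrm{Fun}_{\mathcal X}(\mathcal X_S,\mathcal N).$$
They are compatible with the action of ${}_S\mathcal X_S\simeq\mathrm{Fun}_{\mathcal X}(\mathcal X_S,\mathcal X_S)^{\rm mop}$.

**(F2)** (Beck's theorem; see [BBJ, §4].) Let $f:\mathcal X\to\mathcal M$ be a module functor. Suppose its right adjoint $f^R$ is cocontinuous and conservative, and that its lax module structure is invertible. Then $f^R$ induces $\mathcal M\simeq\mathcal X_S$, where $S=f^Rf(\mathbf 1)$. The lax structure maps of any right adjoint are automatically invertible on dualizable objects of $\mathcal X$.

### A model for $\mathcal D$

In the setting of Theorem A, put $\mathcal C_0^e=\mathcal C_0\boxtimes\mathcal C_0^{\rm mop}$. This is a tensor category, with ind-completion $\mathcal C^e$.

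The product $\mathcal C^e\to\mathcal C$ has right adjoint $c\mapsto(c\boxtimes\mathbf 1)\otimes A_{\mathcal C}$, where
$$A_{\mathcal C}=\int^{u\in\mathcal C_0}u^*\boxtimes u$$
is the canonical algebra. This right adjoint is cocontinuous, exact and faithful. By (F2), $\mathcal C\simeq\mathcal C^e_{A_{\mathcal C}}$.

Likewise $\mathcal B\simeq\mathcal B^e_{A_{\mathcal B}}$. Here $A_{\mathcal B}$ corresponds to $\mathbf 1$, so **$A_{\mathcal B}$ is simple as a right module over itself**. By (F1),
$$\mathcal D\simeq\mathcal C^e\boxtimes_{\mathcal B^e}\mathcal B\simeq\mathcal C^e_R,\qquad R=(T\boxtimes T)A_{\mathcal B},\qquad \pi(x)=x\otimes R .$$
Thus $\mathcal D$ is Grothendieck, $\pi$ is exact, and $\mathcal D$ is generated by the compact dualizable objects in $\pi(\mathcal C_0^e)$.

The product of $\mathcal D$ is $\otimes_R$, where $R$ carries the half-braiding given by $\sigma$ in the first factor and $\sigma^{-1}$ in the second. Indeed, the product is defined so that the balancing isomorphisms $\pi(Tb\boxtimes\mathbf 1)\cong\pi(\mathbf 1\boxtimes Tb)$ commute with these half-braidings. The structure maps $Tb^*\boxtimes Tb\to R$ are adjoint to a balancing followed by an evaluation, so they commute with them too.

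Let $m:\mathcal D\to\mathcal C$ be the functor $d\mapsto d\triangleright\mathbf 1$. Its right adjoint lifts that of $\mathcal C^e\to\mathcal C$, so it is cocontinuous and conservative. Hence (F1) and (F2) give
$$\mathcal C\simeq\mathcal D_A,\qquad \mathcal E\simeq{}_A\mathcal D_A,\qquad Z_{\mathcal B}(\mathcal N)\simeq{}_A\mathcal N. \tag{1}$$
The underlying object of $A$ is $A_{\mathcal C}$, and its unit is the canonical map of coends $R\to A_{\mathcal C}$.

### Coalgebras

Fix an exact faithful linear functor $\omega:\mathcal C_0\to\mathrm{vec}$. It identifies $\mathcal C$ with the category of comodules over $\Gamma_{\mathcal C}=\int^u\omega(u)^*\otimes\omega(u)$ [EGNO, §§1.9–1.10]. Put $\omega'(u)=\omega({}^*u)^*$, so that $(\omega'\boxtimes\omega)A_{\mathcal C}=\Gamma_{\mathcal C}$.

Exact functors commuting with such functors to $\mathrm{vec}$ induce coalgebra maps. If the coalgebra map is injective, the functor is an embedding.

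In the augmented case we may choose $\omega$ to factor through $F$. Then $\Gamma_{\mathcal B}\to\Gamma_{\mathcal C}$ has a retraction, so $T$ is an embedding.

## 3. Three Morita lemmas

In this section $\mathcal X$ is a monoidal Grothendieck category. Its modules need not be abelian.

**Lemma 1.** *Let $\mathcal M$ be an $\mathcal X$-module and $\mathcal Y=\mathrm{Fun}_{\mathcal X}(\mathcal M,\mathcal M)^{\rm mop}$. Suppose there is an epimorphism $g(p)\to\mathbf 1$, with $g\in\mathrm{Fun}_{\mathcal X}(\mathcal M,\mathcal X)$ and $p\in\mathcal M$. Then for every $\mathcal X$-module $\mathcal N$, evaluation*
$$\Theta:\mathcal M\boxtimes_{\mathcal Y}\mathrm{Fun}_{\mathcal X}(\mathcal M,\mathcal N)\to\mathcal N$$
*is an equivalence.*

*Proof.* Put $Q=g(p)$, $K=\ker(Q\to\mathbf 1)$ and $Q'=K\otimes Q\cong g(K\triangleright p)$. The sequence $Q'\to Q\to\mathbf 1\to0$ is exact. So every object $n$ of an $\mathcal X$-module has a natural cokernel presentation
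$$Q'\triangleright n\longrightarrow Q\triangleright n\xrightarrow{\ e_n\ }n .$$

For an $\mathcal X$-module $\mathcal P$, consider the composition functor
$$\Theta_{\mathcal P}:\mathrm{Fun}_{\mathcal X}(\mathcal P,\mathcal M)\boxtimes_{\mathcal Y}\mathrm{Fun}_{\mathcal X}(\mathcal M,\mathcal N)\to\mathrm{Fun}_{\mathcal X}(\mathcal P,\mathcal N).$$
It is natural in $\mathcal P$. We have $\Theta_{\mathcal X}=\Theta$, and $\Theta_{\mathcal M}$ is an equivalence.

The module endofunctors $-\otimes Q$ and $-\otimes Q'$ of $\mathcal X$ factor through $\mathcal M$. Hence the actions of $Q$ and $Q'$ on the source and target of $\Theta$ factor, compatibly, through the source and target of $\Theta_{\mathcal M}$. We use this three times.

*$\Theta$ is faithful.* Let $u:n\to n'$ satisfy $\Theta u=0$. Then $Q\triangleright u=0$, so $ue_n=0$ and $u=0$.

*$\Theta$ is full.* Given $v:\Theta n\to\Theta n'$, we have $Q\triangleright v=\Theta h$ for some $h:Q\triangleright n\to Q\triangleright n'$. Then $\Theta(e_{n'}h)=v\circ\Theta(e_n)$. By faithfulness, $e_{n'}h$ vanishes on $Q'\triangleright n$, so it equals $ue_n$ for some $u$. Since $\Theta(e_n)$ is an epimorphism, $\Theta u=v$.

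*$\Theta$ is essentially surjective.* For $n\in\mathcal N$, both $Q'\triangleright n$ and $Q\triangleright n$ lie in the essential image. Since $\Theta$ is full and preserves cokernels, so does $n$. ∎

**Lemma 2.** *Let $S$ be an algebra in $\mathcal X$ and $\mathcal Y={}_S\mathcal X_S$. The 2-functor $\mathcal N\mapsto{}_S\mathcal N$, from $\mathcal X$-modules to $\mathcal Y$-modules, has a fully faithful left adjoint. It is a biequivalence if and only if $\mathbf 1$ is a quotient of $x\otimes S\otimes y$ for some $x,y\in\mathcal X$.*

*Proof.* By (F1), the left adjoint is $\mathcal X_S\boxtimes_{\mathcal Y}-$. The unit is an equivalence because ${}_S\mathcal X\boxtimes_{\mathcal X}\mathcal X_S\simeq\mathcal Y$.

If $x\otimes S\otimes y\to\mathbf 1$ is an epimorphism, apply Lemma 1 with $\mathcal M=\mathcal X_S$, $p=x\otimes S$ and $g(V)=V\otimes y$. It shows that the counit is an equivalence.

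Conversely, suppose the counit $\mathcal X_S\boxtimes_{\mathcal Y}{}_S\mathcal X\to\mathcal X$ is an equivalence. Then $\mathcal X$ is generated under colimits by the objects $V\otimes_SW$, which are quotients of $V\otimes S\otimes W$. The class of quotients of objects $x\otimes S\otimes y$ is closed under direct sums and quotients. It therefore contains $\mathbf 1$. ∎

**Lemma 3.** *Let $S$ be an algebra in $\mathcal X$ whose unit is a monomorphism. Let $\Theta:\mathcal N\to\mathcal N'$ be a module functor between biexact modules. If ${}_S\Theta:{}_S\mathcal N\to{}_S\mathcal N'$ is an equivalence, so is $\Theta$.*

*Proof.* By biexactness, $S\triangleright-$ is exact and $n\to S\triangleright n$ is a monomorphism. So the free module functor $\mathcal N\to{}_S\mathcal N$ is exact and faithful, and hence comonadic. The same holds for $\mathcal N'$. The equivalence ${}_S\Theta$ intertwines the two comonads, and $\Theta$ is the induced functor on coalgebras. ∎

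## 4. Proof of Theorem A

Call a subobject $J\subset\mathbf 1_{\mathcal D}$ *stable* if $x\otimes J=J\otimes x$ as subobjects of $x$, for every $x\in\pi(\mathcal C_0^e)$. Equivalently, $J$ is a right ideal of $R$ preserved by the half-braiding.

**Lemma 4.** *If $G$ is an embedding, the only stable subobjects are $0$ and $\mathbf 1$. If $G$ is not an embedding, some nonzero stable subobject is killed by the unit $\mathbf 1\to A$.*

*Proof.* Suppose $G$ is an embedding, and let $J\subset R$ be stable. Using $\omega T$ in both factors, regard $A_{\mathcal B}$ as a vector space with two commuting $\Gamma_{\mathcal B}$-coactions. Then $J$ gives a subspace of it.

Applying $\mathrm{id}\boxtimes\omega$ turns $R$ into $T(W)$, where $W=(\mathrm{id}\boxtimes\omega T)A_{\mathcal B}\in\mathcal B$. It turns $J$ into a subobject $J'\subset T(W)$ preserved by $\sigma$.

Write $W$ as the union of its finite length subobjects $W_i$. Each $J'\cap T(W_i)$ is a subobject of $G(W_i)$ in $Z(\mathcal C_0)$, so it comes from a subobject of $W_i$. Thus our subspace is preserved by the first coaction. By the same argument, it is preserved by the second.

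Hence $J=(T\boxtimes T)J_0$ for some $J_0\subset A_{\mathcal B}$. Since $T\boxtimes T$ is exact, faithful and monoidal, $J_0$ is a right ideal. By simplicity, $J_0$ is $0$ or $A_{\mathcal B}$.

For the second assertion, let $R'\in\mathcal C^e$ be the image of the canonical algebra of the tensor category $Z(\mathcal C_0)$. The map $R\to A_{\mathcal C}$ factors through the canonical map $R\to R'$. The latter is an algebra map compatible with half-braidings. Its kernel is therefore stable and is killed by $R\to A_{\mathcal C}$.

Applying $\omega'\boxtimes\omega$ to $R\to R'$ gives the coalgebra map induced by $G$. So if the kernel is zero, $G$ is an embedding. ∎

### Part (1)

Let $I\subset\mathbf 1_{\mathcal D}$ be the sum of the images of all morphisms
$$x\otimes A\otimes y\to\mathbf 1,\qquad x,y\in\pi(\mathcal C_0^e).$$
The objects of $\pi(\mathcal C_0^e)$ generate $\mathcal D$. By (1) and Lemma 2, $Z_{\mathcal B}$ is therefore a biequivalence if and only if $I=\mathbf 1$. By duality, $I\ne0$ if and only if an integral exists.

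The subobject $I$ is stable. Indeed, for $w\in\pi(\mathcal C_0^e)$, the composite
$$w^*\otimes I\otimes w\to w^*\otimes w\to\mathbf 1$$
has image in $I$, by the definition of $I$. By adjunction, $I\otimes w\subset w\otimes I$. The other dual of $w$ gives the reverse inclusion.

So if $G$ is an embedding and an integral exists, Lemma 4 gives $I=\mathbf 1$.

Conversely, suppose $I=\mathbf 1$. Then an integral exists. Let $J$ be stable and killed by $\mathbf 1\to A$. The map $J\otimes A\to A$ is then zero. By stability, so is
$$J\otimes x\otimes A\otimes y\to x\otimes A\otimes y$$
for all $x,y\in\pi(\mathcal C_0^e)$. Since $\mathbf 1$ is a quotient of a sum of objects $x\otimes A\otimes y$, the map $J\otimes\mathbf 1\to\mathbf 1$ is zero. Thus $J=0$, and $G$ is an embedding by Lemma 4. ∎

### Part (2)

Assume $\mathcal C_0$ has enough projectives. Let $T^R:\mathcal C\to\mathcal B$ be the right adjoint of $T$. The adjoint condition in (2) says that $T^R$ preserves finite length. By part (1), it suffices to prove the following two claims.

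**Claim 1.** *If $T^R$ preserves finite length, an integral exists.*

Choose a nonzero projective $P\in\mathcal C_0$. The left $\mathcal B$-module functor $\Lambda(b)=Tb\otimes P$ has right adjoint $\Phi(c)=T^R(c\otimes P^*)$.

For $b\in\mathcal B_0$, the object $\Lambda(b)$ is compact and projective in $\mathcal C$. So $\Phi$ is exact and cocontinuous.

By assumption $\Phi$ preserves compact objects, so its right adjoint $\Phi^R$ preserves filtered colimits. By rigidity, $\Phi^R$ commutes with the action of $\mathcal B_0$. Hence $\Phi^R(b)\cong Tb\otimes W$ for all $b\in\mathcal B$, where $W=\Phi^R(\mathbf 1)$.

Thus $\Lambda\dashv\Phi\dashv\Phi^R$ are adjunctions of cocontinuous $\mathcal B$-module functors. Applying $\mathcal C\boxtimes_{\mathcal B}-$ gives a functor $\Phi':\mathcal D\to\mathcal C$ with
$$\pi(-\boxtimes P)\ \dashv\ \Phi'\ \dashv\ \pi(-\boxtimes W).$$
The object $c=\Phi'(A)$ is nonzero, because
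$$\mathrm{Hom}(P^*,c)=\mathrm{Hom}(\pi(P^*\boxtimes P),A)=\mathrm{Hom}(P^*\otimes P,\mathbf 1)\neq0 .$$
So the unit $A\to\pi(c\boxtimes W)$ is nonzero.

Injective hulls of simple objects of $\mathcal C$ have finite length, being duals of projective covers. The injective hull of any object of $\mathcal C$ is a direct sum of these. By exactness of $\boxtimes$ and $\pi$, the object $\pi(c\boxtimes W)$ embeds in a sum $\bigoplus_i\pi(x_i)$ with $x_i\in\mathcal C_0^e$. Some component $A\to\pi(x_i)$ is nonzero, and this is an integral.

**Claim 2.** *If $I=\mathbf 1$, then $T^R$ preserves finite length.*

For a projective $P\in\mathcal C_0$, let
$$\Pi_P=\mathrm{id}\boxtimes\mathrm{Hom}(P,-):\mathcal C^e\to\mathcal C.$$
This functor is cocontinuous. Every object $V$ of $\mathcal B$ equals $\int^{b\in\mathcal B_0}b\otimes\mathrm{Hom}(b,V)$. Therefore
$$\Pi_PR=T\int^{b}b^*\otimes\mathrm{Hom}(P,Tb)=T\int^bb^*\otimes\mathrm{Hom}(b^*,T^R(P^*))=TT^R(P^*).$$
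The same computation gives $\Pi_PA_{\mathcal C}=P^*$.

Call $V\in\mathcal C^e$ *row-finite* if $\Pi_PV$ has finite length for every such $P$. Thus $A_{\mathcal C}$ is row-finite. The property passes to finite sums and quotients.

It is also preserved by tensoring on either side with $x\boxtimes y$, for $x,y\in\mathcal C_0$. Indeed, the factor $x$ comes out of $\Pi_P$, while $y$ replaces $P$ by its tensor product with a dual of $y$, which is again projective. Every object of $\mathcal C_0^e$ is a quotient of a finite sum of pure tensors. So tensoring with any object of $\mathcal C_0^e$ preserves row-finiteness.

Since $I=\mathbf 1$ and $\mathbf 1_{\mathcal D}$ is compact, $R$ is a quotient of a finite sum of objects $x\otimes A_{\mathcal C}\otimes y$ with $x,y\in\mathcal C_0^e$. So $R$ is row-finite, and $TT^R(P^*)$ has finite length.

As $T$ is exact and faithful, $T^R(P^*)$ has finite length. Every object of $\mathcal C_0$ embeds in some $P^*$, and $T^R$ is left exact. The claim follows. ∎

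### Part (3)

Let $\mathcal B_0=\mathrm{vec}$. If $\mathcal C_0$ has enough projectives, part (2) applies.

Conversely, suppose an integral $A_{\mathcal C}\to x$ exists. Applying $\omega'\boxtimes\mathrm{id}$ gives a nonzero map from the injective comodule $\Gamma_{\mathcal C}$ to some $c\in\mathcal C_0$. So there is a nonzero map $\lambda:\Omega\to\mathbf 1$, where $\Omega=c^*\otimes\Gamma_{\mathcal C}$ is injective. Choose $u\subset\Omega$ of finite length with $\lambda|_u\ne0$.

Let $\mathbf 1\subset v$ be an essential extension in $\mathcal C_0$, and put $K=\ker(v^*\to\mathbf 1)$. Since $\Omega\otimes K$ is injective, the epimorphism $\Omega\otimes v^*\to\Omega$ has a section $s$. Then $(\lambda\otimes\mathrm{id})s:\Omega\to v^*$ lifts $\lambda$.

Restrict this lift to $u$ and dualize. We get a map $v\to{}^*u$ that is nonzero on $\mathbf 1$, hence a monomorphism. So the length of $v$ is bounded independently of $v$.

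The injective hull of $\mathbf 1$ therefore has finite length. Its dual is a projective object mapping onto $\mathbf 1$, and tensoring with it gives enough projectives. ∎

**Example.** The adjoint condition in (2) is automatic for finite categories, but not in general. Take $k=\mathbb C$, $\mathcal C_0=\mathrm{vec}_{\mathbb Z}$, and $q\in\mathbb C^\times$ not a root of unity. Let $\mathcal B_0\simeq\mathrm{vec}_{\mathbb Z^2}$ be the subcategory of $Z(\mathcal C_0)$ consisting of direct sums of the objects $L_{a,b}$. Here $L_{a,b}$ is a line in degree $a$ whose half-braiding with degree $n$ is $q^{bn}$.

Then $G$ is an embedding, but $T^R(\mathbf 1)=\bigoplus_bL_{0,b}$ has infinite length. So the duality fails, although both $\mathcal B_0$ and $\mathcal C_0$ are semisimple.

## 5. Proof of Theorem B

### Facts common to both cases

The augmentation induces a monoidal functor
$$F_{\mathcal D}=F\boxtimes_{\mathcal B}F:\mathcal D\to\mathcal B\boxtimes_{\mathcal B}\mathcal B^{\rm mop}\simeq\mathcal B .$$
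Let $\mathcal D$ act on $\mathcal B$ by left multiplication through $F_{\mathcal D}$. Then $F$ is $\mathcal D$-linear, and $Fm\cong F_{\mathcal D}$ as module functors, where $m(d)=d\triangleright\mathbf 1$ as before.

In both cases, $\mathcal D$ is Grothendieck and $F_{\mathcal D}$ is exact and faithful.

* In case (i), $F_{\mathcal D}$ is the functor $\mathcal C^e_R\to\mathcal B^e_{A_{\mathcal B}}$ induced by $F\boxtimes F$.
* In case (ii), $\mathcal D$ is the category of $H$-bimodules in $\mathcal B$, by (F1) or [La, §3.2], and $F_{\mathcal D}$ is the forgetful functor.

Applying $F_{\mathcal D}$ or $F$, we see that $\mathcal D$ and $\mathcal C$ are biexact $\mathcal D$-modules. In the same way, $m$ and $c\mapsto\pi(c\boxtimes\mathbf 1)$ are exact and faithful.

**Lemma 5.** *The category $\mathcal E$ is Grothendieck, and $U:\mathcal E\to\mathcal C$ is exact and faithful. If $\mathcal N$ is a biexact $\mathcal D$-module, then $Z_{\mathcal B}(\mathcal N)$ is a biexact $\mathcal E$-module.*

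*Proof.* Every $\phi\in Z_{\mathcal B}(\mathcal N)$ satisfies $\phi(c)\cong\pi(c\boxtimes\mathbf 1)\triangleright\phi(\mathbf 1)$. The pointwise kernel of a morphism $\theta$ is therefore
$$c\mapsto\pi(c\boxtimes\mathbf 1)\triangleright\ker\theta_{\mathbf 1}.$$
This functor is cocontinuous. It is a module functor because each $d\triangleright-$ is exact.

So kernels and colimits in the presentable category $Z_{\mathcal B}(\mathcal N)$ are computed pointwise. Hence it is Grothendieck, and evaluation at $\mathbf 1$ is exact and faithful. Taking $\mathcal N=\mathcal C$ gives the first assertion. Finally,
$$(z\triangleright\phi)(\mathbf 1)\cong\pi(Uz\boxtimes\mathbf 1)\triangleright\phi(\mathbf 1)$$
is exact in both $z$ and $\phi$. ∎

### Case (i)

**$\mathcal D$ is the ind-completion of a tensor category.** The generators in $\pi(\mathcal C_0^e)$ have finite length, since their images under $F_{\mathcal D}$ do. Every object of finite length is thus the cokernel of a map between such generators. Since the tensor product is biexact, this cokernel is dualizable: its duals are the kernels of the dual maps.

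**Grothendieck modules are biexact.** Let $\mathcal N$ be a Grothendieck $\mathcal D$-module. Dualizable objects act by exact functors. If $x\to y$ is a monomorphism of finite length objects, then $y^*\to x^*$ is an epimorphism. The identity
$$\mathrm{Hom}(n',x\triangleright n)=\mathrm{Hom}(x^*\triangleright n',n)$$
then shows that $x\triangleright n\to y\triangleright n$ is a monomorphism. Passing to filtered colimits proves that $\mathcal N$ is biexact.

**The inverse 2-functor.** Put $\mathcal M={}_A\mathcal D$, an $(\mathcal E,\mathcal D)$-bimodule. By (1), $Z_{\mathcal B}\simeq\mathcal M\boxtimes_{\mathcal D}-$. Its right adjoint is
$$\Psi(\mathcal L)=\mathrm{Fun}_{\mathcal E}(\mathcal M,\mathcal L),$$
where $d\in\mathcal D$ acts by $\phi\mapsto\phi^d:=\phi(-\otimes d)$.

The left adjoint of $Z_{\mathcal B}$ is fully faithful by Lemma 2. In an adjoint triple, the right adjoint is then fully faithful as well. So the counit $Z_{\mathcal B}\Psi(\mathcal L)\to\mathcal L$ is an equivalence.

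**Lemma 6.** *If $\mathcal L$ is biexact, so is $\Psi(\mathcal L)$.*

*Proof.* Let $\mathcal H$ be the category of linear $\mathcal E$-module functors $\mathcal M\to\mathcal L$ that preserve filtered colimits. We do not assume that they are right exact. Since $\mathcal L$ is biexact, $\mathcal H$ is abelian, with pointwise kernels and cokernels. We will show that every object of $\mathcal H$ is exact.

For $V\in\mathcal M$, the object $V\otimes A$ is an $A$-bimodule. So for $\phi\in\mathcal H$,
$$\phi^A(V)=\phi(V\otimes A)\cong(V\otimes A)\triangleright\phi(A).$$
Thus $\phi^A$ is exact, and it vanishes if $\phi(A)=0$.

Let $\eta_\phi:\phi\to\phi^A$ be induced by the unit $\mathbf 1\to A$. This unit is a monomorphism because $m$ is faithful. We have two facts.

* (a) If $\phi$ is exact, $\eta_\phi$ is a monomorphism, because $V\to V\otimes A$ is one.
* (b) For every $\phi$, the component of $\eta_\phi$ at $A$ is a monomorphism, split by the multiplication of $A$.

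*Step 1: if $\phi(A)=0$, then $\phi=0$.* Let $\theta:\phi\to\psi$ be a morphism with $\psi$ exact. Since $\phi^A=0$, we have $\eta_\psi\theta=\theta^A\eta_\phi=0$. By (a), $\theta=0$.

Now let $x\in\mathcal D$ have finite length. The functor $(-)^x$ on $\mathcal H$ has right adjoint $(-)^{x'}$, where $x'$ is a dual of $x$. This right adjoint preserves exact functors. So $\phi^x$ also has no nonzero morphism to an exact functor.

In particular $\eta_{\phi^x}=0$, and (b) gives $\phi(A\otimes x)=0$. Taking filtered colimits gives $\phi(A\otimes d)=0$ for every $d\in\mathcal D$.

Finally, $A\otimes A\to A$ is an epimorphism onto the unit of $\mathcal E$. So for any $V\in\mathcal M$, the object $\phi(V)$ is a quotient of
$$(A\otimes A)\triangleright\phi(V)\cong\phi(A\otimes V)=0.$$

*Step 2: every $\phi\in\mathcal H$ is exact.* By (b), the kernel of $\eta_\phi$ vanishes at $A$. It is zero by Step 1. So there is an exact sequence in $\mathcal H$
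$$0\to\phi\to\phi^A\to\phi'\to0 .$$
Regard a short exact sequence in $\mathcal M$ as a complex $V^\bullet$ in degrees $0,1,2$. Since $\phi^A$ is exact,
$$H^i(\phi V^\bullet)\cong H^{i-1}(\phi'V^\bullet).$$
The same argument applies to $\phi'$. Applying it three times moves every degree below zero, so $\phi V^\bullet$ is exact.

All objects of $\mathcal H$ are therefore cocontinuous, and $\mathcal H=\Psi(\mathcal L)$. This category is presentable, with pointwise kernels and colimits, so it is Grothendieck. The action is biexact because $\phi(V\otimes d)$ is exact in both $\phi$ and $d$. ∎

Let $\mathcal N$ be a biexact $\mathcal D$-module. By Lemmas 5 and 6, the unit $\mathcal N\to\Psi Z_{\mathcal B}(\mathcal N)$ is a functor between biexact modules. By the triangle identity, it becomes an equivalence after applying $Z_{\mathcal B}={}_A(-)$. By Lemma 3 it is an equivalence. This proves case (i).

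### Case (ii)

Here $\mathcal D$ need not be generated by dualizable objects. We use the left adjoint $\mathcal C\boxtimes_{\mathcal E}-$ of $Z_{\mathcal B}$ instead.

**Step 1: $m$ has a $\mathcal D$-linear left adjoint.** Let $f(b)=H\otimes b$ be the left adjoint of $F$. Because $H$ is a Hopf algebra with invertible antipode, the canonical maps
$$f(Fc\otimes b)\to c\otimes f(b),\qquad f(b\otimes Fc)\to f(b)\otimes c \tag{2}$$
are isomorphisms [BLV, §§2, 5]. So $f\dashv F$ is an adjunction of $\mathcal C$-bimodule functors. Hence so is the adjunction $f_{\mathcal D}\dashv F_{\mathcal D}$, where $f_{\mathcal D}=f\boxtimes_{\mathcal B}f$.

As left adjoints of $\mathcal D$-linear functors, $f$ and $f_{\mathcal D}$ are oplax $\mathcal D$-linear. Their structure maps are invertible on the objects $\pi(x\boxtimes y)$, which generate $\mathcal D$ under colimits. So both functors are $\mathcal D$-linear.

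The functors $F$ and $F_{\mathcal D}\cong Fm$ preserve limits, and $F$ is conservative. So $m$ preserves limits. Being accessible, it has a left adjoint $g$, and $gf\cong f_{\mathcal D}$ as oplax module functors.

It follows that $g(d\triangleright c)\to d\otimes g(c)$ is invertible when $c$ is a free $H$-module. Taking free presentations shows that it is invertible for every $c$. Thus $g\dashv m$ is an adjunction of $\mathcal D$-module functors.

Since $m$ is faithful, the counit $g(\mathbf 1)\to\mathbf 1$ is an epimorphism. Lemma 1 now shows that
$$\mathcal C\boxtimes_{\mathcal E}Z_{\mathcal B}(\mathcal N)\longrightarrow\mathcal N \tag{3}$$
is an equivalence for every $\mathcal D$-module $\mathcal N$.

**Step 2: $\mathcal C$ is a category of modules in $\mathcal E$.** Identify $\mathcal C$ with $\mathrm{Fun}_{\mathcal D}(\mathcal D,\mathcal C)$. Then $U$ is precomposition with $m$, so its right adjoint $\rho$ is precomposition with $g$. In particular, $\rho$ is cocontinuous and exact.

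The counit $U\rho(c)=g(\mathbf 1)\triangleright c\to c$ is an epimorphism, so $\rho$ is faithful.

This adjunction commutes with postcomposition by objects of $\mathcal E$. Hence the canonical map $\rho(c)\otimes z\to\rho(c\otimes Uz)$ is invertible. So is the canonical map $z\otimes\rho(c)\to\rho(Uz\otimes c)$, since the half-braiding of $z$ intertwines the two.

Give $S=\rho(\mathbf 1)$ the algebra structure coming from the lax monoidal structure of $\rho$. By (F2), $\rho$ induces equivalences

* $\mathcal C\simeq{}_S\mathcal E$ of right $\mathcal E$-modules, and
* $\mathcal C\simeq\mathcal E_S$ of left $\mathcal E$-modules.

By (F1), $\mathcal C\boxtimes_{\mathcal E}\mathcal L\simeq{}_S\mathcal L$. The unit $\mathbf 1\to S$ is a monomorphism because $U$ is faithful.

**Step 3: if $\mathcal L$ is biexact, then ${}_S\mathcal L$ is a biexact $\mathcal D$-module.** The category ${}_S\mathcal L$ is Grothendieck, and its forgetful functor to $\mathcal L$ is exact and faithful.

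An object $d\in\mathcal D$ acts on $\mathcal C\simeq{}_S\mathcal E$ by a right $\mathcal E$-linear functor. By (F1), this functor is $V_d\otimes_S-$ for an $S$-bimodule $V_d$. The underlying object of $V_d$ is $\rho m(d)$, so $d\mapsto V_d$ is exact.

On ${}_S\mathcal L$, the object $d$ acts by the relative product $V_d\triangleright_S-$. It therefore suffices to show that $V\triangleright_Sn\in\mathcal L$ is exact in both $V\in\mathcal E_S$ and $n\in{}_S\mathcal L$.

For $b\in\mathcal B$, define
$$\Delta(b)=f\big(F(-)\otimes b\big)\in\mathcal E.$$
This is a composite of three $\mathcal D$-linear functors. (For quantum groups, these objects are sums of Verma modules.) Since $U\Delta(b)=H\otimes b$, the functor $\Delta$ is exact.

Put $z=\Delta(\mathbf 1)=fF$. The counit $z\to\mathbf 1_{\mathcal E}$ is an epimorphism, so $z\triangleright-$ is exact and faithful on $\mathcal L$.

By Step 2, we may write $V=\rho(c)$. Using (2), we have natural isomorphisms of right $S$-modules
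$$z\otimes\rho(c)\cong\rho(f(\mathbf 1)\otimes c)\cong\rho(fFc)\cong\rho U\Delta(Fc)\cong\Delta(Fc)\otimes S.$$
Consequently,
$$z\triangleright\big(\rho(c)\triangleright_Sn\big)\cong\Delta(Fc)\triangleright n .$$
The right side is exact in $c$ and in $n$. Since $z\triangleright-$ reflects exactness, so is $\rho(c)\triangleright_Sn$.

**Step 4: conclusion.** Let $\mathcal L$ be a biexact $\mathcal E$-module. By Step 3 and Lemma 5, the unit
$$\mathcal L\to Z_{\mathcal B}(\mathcal C\boxtimes_{\mathcal E}\mathcal L)$$
is a functor between biexact $\mathcal E$-modules. By (3) and the triangle identity, it becomes an equivalence after applying $\mathcal C\boxtimes_{\mathcal E}-\simeq{}_S(-)$. By Lemma 3 it is an equivalence. Together with (3), this proves case (ii). ∎
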